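\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\qr}{qr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\Linv}{L_{\mathrm{inv}}}

\title[A short proof of game-theoretic classification]{A Short Proof of the Game-Theoretic Unital Classification Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

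\begin{document}

\begin{abstract}
Pi, Szachniewicz and Tartarotti showed that infinitary equivalence up to a countable quantifier rank transfers, in both directions, between classifiable $C^*$-algebras and their invariants. We give a short proof. Their analysis of $KK$-equivalence is replaced by one observation: a unital separable $C^*$-algebra is simple, nuclear and satisfies the UCT exactly when its tensor product with $\Oinf$ is an inductive limit of algebras from a fixed countable list. The logical part of the proof is reduced to the boundedness theorem for well-founded trees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Elliott program aims to recover simple nuclear $C^*$-algebras from their $K$-theory and traces. It grew out of Elliott's theorem on AF algebras \cite{Ell}. Kirchberg and Phillips settled the purely infinite case \cite{Kir,Phi}, and the stably finite case was completed by the work of many authors, including \cite{GLN,EGLN,TWW,CETWW}.

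Call a $C^*$-algebra \emph{classifiable} if it is unital, simple, separable and nuclear, absorbs the Jiang--Su algebra $\cZ$ tensorially \cite{JS}, and satisfies the universal coefficient theorem (UCT) of \cite{RS}. Let $KT_u(A)$ be the invariant formed by the $K$-groups of $A$, the class of the unit, the order unit space $\Aff T(A)$, and the pairing of $K_0$ with traces. The unital classification theorem then reads as follows.

\begin{theorem}[{see \cite[Theorem A]{CGSTW}}]\label{thm:classification}
Two classifiable $C^*$-algebras $A$ and $B$ are isomorphic if and only if $KT_u(A)\cong KT_u(B)$.
\end{theorem}

Infinitary logic approximates isomorphism by a hierarchy of weaker relations. Given metric structures $M,N$ and a countable ordinal $\alpha$, one writes $M\equiv_\alpha N$ if every sentence of the metric logic $L_{\omega_1,\omega}$ of quantifier rank at most $\alpha$ has the same value in both \cite{BI,BDNT}. De Bondt, Vaccaro, Veli\v{c}kovi\'c and Vignati \cite{DVVV} found that Elliott's theorem is compatible with this hierarchy: unital AF algebras are $\equiv_\alpha$-equivalent as soon as their ordered $K_0$-groups with unit are $\equiv_{\omega\cdot\alpha}$-equivalent. Pi, Szachniewicz and Tartarotti then obtained a transfer for all classifiable algebras, in both directions. Our purpose is to give a short proof of their main theorem.

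\begin{main}[\cite{PST}]\label{main:A}
There are functions $\theta,\theta'\colon\omega_1\to\omega_1$ such that, for all classifiable $C^*$-algebras $A,B$ and all $\alpha<\omega_1$,
\begin{align*}
KT_u(A)\equiv_{\theta(\alpha)}KT_u(B)\ &\implies\ A\equiv_\alpha B,\\
A\equiv_{\theta'(\alpha)}B\ &\implies\ KT_u(A)\equiv_\alpha KT_u(B).
\end{align*}
\end{main}

\subsection{Methods}

The idea of treating Theorem \ref{thm:classification} as a black box, and obtaining $\theta$ and $\theta'$ from descriptive set theory, is due to \cite{PST}. We keep this idea and carry it out in two steps. A family of separable structures will be called \emph{Borel} if atomic formulas, evaluated on chosen dense sequences, are Borel functions of the parameter (Definition \ref{def:family}).

\begin{main}\label{main:B}
Let $(M_w)_{w\in W}$ and $(N_w)_{w\in W}$ be Borel families over a standard Borel space $W$, in possibly different countable metric languages. Suppose that $N_v\cong N_w$ implies $M_v\cong M_w$. Then there is $\theta\colon\omega_1\to\omega_1$ such that
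\[
N_v\equiv_{\theta(\alpha)}N_w\ \implies\ M_v\equiv_\alpha M_w\qquad(v,w\in W,\ \alpha<\omega_1).
\]
\end{main}

This is a form of the transfer principle of \cite{PST}. The proof there uses games whose clock is an arbitrary countable linear order, determinacy, and the metric Scott analysis of \cite{BDNT}. We use a single tree of approximate partial isomorphisms and compare its rank with $\equiv_\alpha$ directly.

\begin{main}\label{main:C}
There is a family $(A_w)_{w\in W}$ of classifiable $C^*$-algebras over a standard Borel space, containing a copy of every classifiable algebra, such that both $(A_w)_{w\in W}$ and $(KT_u(A_w))_{w\in W}$ are Borel families.
\end{main}

The obstacle here is the UCT. In \cite{PST} it is overcome by proving that $KK$-equivalence is analytic. That requires a Borel category of $C^*$-algebras, a first-order theory expressing Higson's characterization of $KK$ \cite{Hig}, and an analysis of the set of formal proofs from this theory. Separate results from \cite{FTT,FHL} handle the other hypotheses of classification and the invariant.

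We do not need the analyticity of $KK$-equivalence, and we do not reprove it. Instead, we note that tensoring with $\Oinf$ turns simplicity, nuclearity and the UCT into one existential condition: being an inductive limit of algebras from a fixed countable list (Lemma \ref{lem:list}). The inductive system is made part of the parameter $w$, and $\cZ$-stability is arranged by tensoring with $\cZ$. The structure theory needed for this is the textbook theory of Kirchberg algebras \cite{Ror}.

The argument is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:logic} constructs the tree and proves Theorem \ref{main:B}.
\item Section \ref{sec:param} parametrizes the classifiable algebras.
\item Section \ref{sec:invariant} checks that the algebras and their invariants form Borel families, which gives Theorem \ref{main:C}.
\item Section \ref{sec:proof} applies Theorem \ref{main:B} once in each direction.
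\end{enumerate}
No result of \cite{PST} is used.

\section{Well-founded trees and infinitary metric logic}\label{sec:logic}

After fixing conventions, we attach a tree to each pair of separable structures and deduce Theorem \ref{main:B} from its properties. The ingredients have well-known antecedents. Bounding the ranks of trees of partial isomorphisms is a classical technique for countable structures. The comparison of games with formulas goes back to Karp \cite{Karp}, and our version adapts the back-and-forth arguments of \cite[Section 3]{BDNT}. The weight $\sum_i i\delta_i$ used below is the universal modulus for Lipschitz languages from \cite{BDNT}. Games with varying tolerances also appear in \cite{DVVV}.

\subsection{Background from descriptive set theory}

A \emph{tree} is a possibly empty set $T\subseteq\omega^{<\omega}$ closed under initial segments. It is \emph{well-founded} if it has no infinite branch. For $\alpha<\omega_1$, the set of nodes of rank at least $\alpha$ is defined recursively by
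\[
T^\alpha=\{t\in T:\text{for each $\gamma<\alpha$, some immediate successor of $t$ lies in $T^\gamma$}\}.
\]
Thus $T^0=T$, and the sets $T^\alpha$ decrease. A node of $T^{\gamma+\omega}$ has an extension in $T^\gamma$ of any prescribed greater length.

A family of trees $(T_p)_{p\in P}$ over a standard Borel space is \emph{Borel} if $\{p:t\in T_p\}$ is Borel for each $t\in\omega^{<\omega}$. In that case $\{p:t\in T_p^\alpha\}$ is Borel as well, by induction on $\alpha$.

\begin{fact}[{Boundedness theorem, \cite[Theorem 31.2]{Kec}}]\label{fact:bounded}
If $(T_p)_{p\in P}$ is a Borel family of well-founded trees, then there is $\beta<\omega_1$ such that $T_p^\beta=\emptyset$ for all $p\in P$.
\end{fact}

\subsection{Formulas and Borel families of structures}

We use the logic of \cite[Section 2]{BDNT}, as does \cite{PST}. Languages are countable and may have countably many sorts. Each sort of a structure is a non-empty bounded complete metric space.

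Every formula $\varphi(y_1,\dots,y_k)$ has a bound on its values, a quantifier rank $\qr\varphi$, and a modulus $\Delta_\varphi\colon[0,\infty)^k\to[0,\infty)$. The modulus is continuous, non-decreasing and subadditive, and vanishes at $0$. In every structure $M$,
\[
|\varphi^M(a)-\varphi^M(a')|\le\Delta_\varphi\big(d(a_1,a_1'),\dots,d(a_k,a_k')\big).
\]
Formulas, ranks and moduli are generated by four rules.
\begin{itemize}
\item An atomic formula has rank $0$, and its modulus is composed from those of its symbols. The metric has modulus $\delta_1+\delta_2$.
\item For a uniformly continuous connective $u$ with modulus $\Delta_u$, the formula $u(\varphi_1,\dots,\varphi_m)$ has rank $\max_j\qr\varphi_j$ and modulus $\Delta_u\circ(\Delta_{\varphi_1},\dots,\Delta_{\varphi_m})$.
\item If countably many formulas $\varphi_j(y_1,\dots,y_k)$ have a common bound and satisfy $\Delta_{\varphi_j}\le\Delta$ for a modulus $\Delta$, then $\sup_j\varphi_j$ and $\inf_j\varphi_j$ are formulas of rank $\sup_j\qr\varphi_j$ and modulus $\Delta$.
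\item The formulas $\sup_z\psi(y,z)$ and $\inf_z\psi(y,z)$ have rank $\qr\psi+1$ and modulus $\delta\mapsto\Delta_\psi(\delta,0)$.
\end{itemize}

\begin{definition}\label{def:family}
A \emph{marking} of a separable structure is a dense sequence in each sort, with repetitions allowed. Its terms are the \emph{marked points}. A family $(M_w)_{w\in W}$ over a standard Borel space is \emph{Borel} if its members can be marked in such a way that, for each atomic formula $\psi$ and each tuple of indices, the value of $\psi$ at the marked points of $M_w$ with those indices is a Borel function of $w$.
\end{definition}

\subsection{A back-and-forth game with a fixed schedule}

We describe a game on two marked structures $M,N$ in which the spoiler's moves are fixed in advance. An \emph{instruction} names a sort, an index $j$, and one of the two sides. Choose a sequence of instructions in which each instruction occurs infinitely often. In round $i\ge1$, the $i$-th instruction selects the $j$-th marked point of the named sort on the named side. The duplicator answers with a marked point of the same sort on the other side. The round thus produces points $a_i\in M$ and $b_i\in N$.

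A \emph{play} $(a,b)$ of length $n$ is determined by the indices of the $n$ answers, so we regard it as an element of $\omega^n$. For $I=(i_1,\dots,i_k)$, put $a_I=(a_{i_1},\dots,a_{i_k})$ and $\varepsilon_I=(1/i_1,\dots,1/i_k)$.

\begin{definition}
A play $(a,b)$ of length $n$ \emph{respects} a formula $\varphi(y_1,\dots,y_k)$ if
\begin{equation}\label{eq:respect}
|\varphi^M(a_I)-\varphi^N(b_I)|\le\Delta_\varphi(\varepsilon_I)
\end{equation}
for all $I\in\{1,\dots,n\}^k$ of matching sorts. Let $T(M,N)$ be the tree of plays that respect every atomic formula. We write $M\sim_\alpha N$ if the empty play lies in $T(M,N)^\alpha$.
\end{definition}

\begin{lemma}\label{lem:tree}
Let $M,N$ be marked structures and let $\alpha<\omega_1$.
\begin{enumerate}
\item[(a)] If $T(M,N)$ has an infinite branch, then $M\cong N$.
\item[(b)] If $M\sim_{\omega\cdot\alpha}N$, then $M\equiv_\alpha N$.
\item[(c)] If $M\equiv_{\omega+\alpha}N$, then $M\sim_\alpha N$.
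\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T(M,N)$.

(a) Let $(a_i,b_i)_{i\ge1}$ be a branch. Say that $p\in M$ and $q\in N$ are \emph{matched} if $(p,q)$ is the limit of a subsequence of the branch lying in one sort. Within a sort, \eqref{eq:respect} gives
\[
|d(a_i,a_j)-d(b_i,b_j)|\le 1/i+1/j.
\]
So a subsequence converges on one side exactly when it converges on the other. Every marked point is played infinitely often, and hence every point of either structure is matched with some point of the other. Passing to the limit in \eqref{eq:respect} shows that matched tuples give the same value to each atomic formula, including the metric. Matching is therefore an isomorphism.

(b) We claim that every play in $T^{\omega\cdot\alpha}$ respects every formula $\varphi$ with $\qr\varphi\le\alpha$. For the empty play and a sentence, \eqref{eq:respect} says that $\varphi^M=\varphi^N$, so the claim proves (b).

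We use induction on the construction of $\varphi$, for all $\alpha$ and all plays at once. The atomic case is the definition of $T$. Inequality \eqref{eq:respect} passes through connectives and through countable suprema and infima, by the rules for their moduli.

Now let $\varphi=\sup_z\psi(y,z)$, with $\gamma=\qr\psi<\alpha$. Take $(a,b)\in T^{\omega\cdot\alpha}$ and a marked point $c\in M$ of the sort of $z$. There are arbitrarily late rounds $m$ whose instruction selects $c$. Since $\omega\cdot\alpha\ge\omega\cdot\gamma+\omega$, the play extends to some $(a',b')\in T^{\omega\cdot\gamma}$ of length $m$, and $a'_m=c$. By induction,
\[
\psi^M(a_I,c)\le\psi^N(b_I,b'_m)+\Delta_\psi(\varepsilon_I,1/m)\le\varphi^N(b_I)+\Delta_\psi(\varepsilon_I,1/m).
\]
Let $m\to\infty$ and then take the supremum over $c$. This gives $\varphi^M(a_I)\le\varphi^N(b_I)+\Delta_\varphi(\varepsilon_I)$. Exchanging the two sides yields \eqref{eq:respect}. The quantifier $\inf_z$ is treated in the same way, with signs reversed.

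(c) Let $x_i$ be a variable of the sort played in round $i$. Call $\varphi(x_1,\dots,x_n)$ \emph{tame} if $\Delta_\varphi(\delta)\le\sum_{i\le n}i\delta_i$. For a play $(a,b)$ of length $n$, put
\[
D_\alpha(a,b)=\sup\big\{|\varphi^M(a)-\varphi^N(b)|:\varphi(x_1,\dots,x_n)\text{ tame},\ \qr\varphi\le\omega+\alpha\big\}.
\]
We prove by induction on $\alpha$ that $D_\alpha(a,b)<1$ implies $(a,b)\in T^\alpha$. This suffices, because $D_\alpha$ vanishes on the empty play when $M\equiv_{\omega+\alpha}N$. So suppose $D_\alpha(a,b)<t<1$.

First we show that $(a,b)\in T$. Given an atomic formula $\psi$, a tuple $I$ and a number $K>0$, consider
\[
\chi(x)=\inf_{y_1}\cdots\inf_{y_n}\Big(\sum_{i\le n}i\,d(x_i,y_i)+K\,|\psi(y_I)-\psi^M(a_I)|\Big).
\]
This formula is tame of rank $n$, and $\chi^M(a)=0$. Hence $\chi^N(b)<1$. So there is a tuple $b'$ in $N$ with $d(b_i,b'_i)<1/i$ for all $i$ and $|\psi^N(b'_I)-\psi^M(a_I)|<1/K$. It follows that
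\[
|\psi^N(b_I)-\psi^M(a_I)|\le\Delta_\psi(\varepsilon_I)+1/K,
\]
and letting $K\to\infty$ gives \eqref{eq:respect}.

Next let $\gamma<\alpha$. By symmetry, assume that the next instruction selects a point $c\in M$. By induction, it is enough to find an answer $e\in N$ with $D_\gamma(ac,be)<1$. If there is none, then for each of the countably many answers $e$ we can choose a tame $\varphi_e$ of rank at most $\omega+\gamma$ with $|\varphi_e^M(a,c)-\varphi_e^N(b,e)|>t$. The formula
\[
\varphi(x)=\inf_{x_{n+1}}\ \sup_e\ \min\big(1,\,|\varphi_e(x,x_{n+1})-\varphi_e^M(a,c)|\big)
\]
is tame and has rank at most $\omega+\gamma+1\le\omega+\alpha$. Taking $x_{n+1}=c$ shows that $\varphi^M(a)=0$. In $N$, at $x=b$, the expression under the infimum is continuous in $x_{n+1}$ and is at least $t$ at every marked point. Thus $\varphi^N(b)\ge t$, contradicting $D_\alpha(a,b)<t$.
\end{proof}

\subsection{Transfer between Borel families}

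\begin{proof}[Proof of Theorem \ref{main:B}]
Fix markings as in Definition \ref{def:family}. There are countably many atomic formulas, so $T(M_v,M_w)$ and $T(N_v,N_w)$ are Borel families of trees over $W^2$. In particular, for fixed $\alpha<\omega_1$, the set
\[
P=\{(v,w)\in W^2:M_v\not\sim_{\omega\cdot\alpha}M_w\}
\]
is Borel. If $(v,w)\in P$, then $M_v\not\cong M_w$ by Lemma \ref{lem:tree}(c). Hence $N_v\not\cong N_w$, and $T(N_v,N_w)$ is well-founded by Lemma \ref{lem:tree}(a). Fact \ref{fact:bounded} provides $\beta<\omega_1$ such that $N_v\not\sim_\beta N_w$ for all $(v,w)\in P$.

Take the least such $\beta$ and set $\theta(\alpha)=\omega+\beta$. By parts (c) and (b) of Lemma \ref{lem:tree},
\[
N_v\equiv_{\theta(\alpha)}N_w\implies N_v\sim_\beta N_w\implies(v,w)\notin P\implies M_v\equiv_\alpha M_w.\qedhere
\]
\end{proof}

\section{Application to classifiable algebras}

We now prove Theorem \ref{main:C} and deduce Theorem \ref{main:A}. All tensor products are minimal.

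\subsection{A Borel parametrization of the classifiable algebras}\label{sec:param}

A \emph{Kirchberg algebra} is a simple, separable, nuclear, purely infinite $C^*$-algebra. We need the following standard permanence properties; see \cite{RS}, \cite{JS} and \cite[Chapters 2 and 4]{Ror}.

\begin{fact}\label{fact:permanence}
\leavevmode
\begin{enumerate}
\item[(i)] An inductive limit of a sequence of unital UCT Kirchberg algebras, with unital connecting maps, is a unital UCT Kirchberg algebra.
\item[(ii)] The algebras $\cZ$ and $\Oinf$ are unital, simple, separable, nuclear and $KK$-equivalent to $\mathbb C$. Consequently, for $E\in\{\cZ,\Oinf\}$, a unital separable algebra $A$ is simple, nuclear and satisfies the UCT if and only if $A\otimes E$ has these three properties.
\item[(iii)] We have $\cZ\otimes\cZ\cong\cZ$. If $A$ is unital, simple, separable and nuclear, then $A\otimes\Oinf$ is a Kirchberg algebra.
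\end{enumerate}
\end{fact}

We also use the Kirchberg--Phillips theorem together with the range of its invariant.

\begin{fact}[{\cite{Kir,Phi}; see \cite[Sections 4.3, 8.2 and 8.4]{Ror}}]\label{fact:KP}
Unital UCT Kirchberg algebras $D$ are determined up to isomorphism by the triple $(K_0(D),[1_D],K_1(D))$. Every triple $(G_0,g,G_1)$, with $G_0,G_1$ countable abelian groups and $g\in G_0$, arises from such an algebra. Every homomorphism between the triples of two such algebras is induced by a unital $*$-homomorphism.
\end{fact}

Let $\cF$ contain one representative of each isomorphism class of unital UCT Kirchberg algebras with finitely generated $K$-groups. By Fact \ref{fact:KP}, the set $\cF$ is \emph{countable}.

Reducing questions about the UCT to Kirchberg algebras is an idea of Kirchberg, and the inductive limit decomposition in the next proof is well known; see \cite[Section 8.4]{Ror}. What matters for us is that the list of building blocks is countable.

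\begin{lemma}\label{lem:list}
A unital separable $C^*$-algebra $A$ is simple, nuclear and satisfies the UCT if and only if $A\otimes\Oinf$ is the closure of the union of an increasing sequence of unital subalgebras, each isomorphic to a member of $\cF$.
\end{lemma}

\begin{proof}
The ``if'' direction follows from Fact \ref{fact:permanence}(i) and (ii).

Conversely, $D=A\otimes\Oinf$ is a unital UCT Kirchberg algebra by Fact \ref{fact:permanence}(ii) and (iii). Its $K$-groups are countable, so $(K_0(D),[1_D],K_1(D))$ is an increasing union of finitely generated triples. Use Fact \ref{fact:KP} to realize these by algebras $F_n\in\cF$, and to realize the inclusions by unital $*$-homomorphisms $F_n\to F_{n+1}$. These maps are injective because $F_n$ is simple. The limit is a unital UCT Kirchberg algebra, and it has the same triple as $D$ by continuity of $K$-theory. It is therefore isomorphic to $D$.
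\end{proof}

We code algebras by generating sequences, following Kechris \cite{Kec98} and Farah, Toms and T\"ornquist \cite{FTT}. Fix a separable infinite-dimensional Hilbert space $H$. The matrix coefficients generate a standard Borel structure on $\BH$. The norm, the $*$-algebra operations and the tensor product of operators are Borel, and so is any pointwise norm limit of a sequence of Borel maps.

Let $\Gamma=\BH^{\omega}$. For $\gamma\in\Gamma$, let $C^*(\gamma)$ be the $C^*$-algebra generated by $1_H$ and the terms of $\gamma$. Every unital separable $C^*$-algebra is isomorphic to one of these. By a \emph{polynomial} we mean a noncommutative $*$-polynomial over $\mathbb Q(i)$, with constant term allowed. There are countably many polynomials $p$, and the elements $p(\gamma)$ are dense in $C^*(\gamma)$.

Fix an identification of $H\otimes H$ with $H$, and let $\gamma\otimes\eta$ be the sequence that interleaves the operators $\gamma_i\otimes1$ and $1\otimes\eta_i$. This operation is Borel, and $C^*(\gamma\otimes\eta)=C^*(\gamma)\otimes C^*(\eta)$.

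\begin{proposition}\label{prop:param}
There are a standard Borel space $W$ and a Borel map $\kappa\colon W\to\Gamma$ such that the algebras $C^*(\kappa(w))$ are, up to isomorphism, exactly the classifiable algebras.
\end{proposition}

\begin{proof}
Choose $\zeta,\xi\in\Gamma$ generating copies of $\cZ$ and $\Oinf$, respectively. For each $F\in\cF$, choose $\eta^F\in\Gamma$ generating a copy of $F$. Let $W$ consist of the sequences $(\gamma,\eta^1,\eta^2,\dots)$ in $\Gamma$ such that:
\begin{enumerate}
\item for each $n$ there is $F\in\cF$ with $\|p(\eta^n)\|=\|p(\eta^F)\|$ for every polynomial $p$;
\item the algebras $C^*(\eta^n)$ increase, and together they generate $C^*(\gamma\otimes\xi)$.
\end{enumerate}
Condition (1) is Borel because $\cF$ is countable. Condition (2) is Borel because it consists of countably many statements of the form $x\in C^*(\eta)$, each of which is equivalent to $\inf_p\|x-p(\eta)\|=0$. So $W$ is a standard Borel space. Put $\kappa(\gamma,\eta^1,\eta^2,\dots)=\gamma\otimes\zeta$.

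Condition (1) says that $\eta^n$ is the image of some $\eta^F$ under a unital isomorphism. By Lemma \ref{lem:list}, the first coordinates of points of $W$ are therefore exactly those $\gamma$ for which $C^*(\gamma)$ is simple, nuclear and satisfies the UCT. For such $\gamma$, the algebra $C^*(\gamma)\otimes\cZ$ is classifiable by Fact \ref{fact:permanence}(ii) and (iii). Every classifiable algebra $A$ occurs in this way, since $A\cong A\otimes\cZ$.
\end{proof}

\subsection{The invariant as a Borel family}\label{sec:invariant}

We recall the two languages in which \cite{PST} states Theorem \ref{main:A}. In any normed space, let
\[
r_n(x)=\frac{nx}{\max(n,\|x\|)}
\]
be the radial retraction onto the closed ball of radius $n$.

The sorts of a $C^*$-algebra are its closed balls of integer radius. The language has symbols for their metrics and inclusions, for $0$, and for the $*$-algebra operations over $\mathbb Q(i)$. It makes no difference below whether the unit is named.

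For unital $A$, let $\Aff T(A)$ be the space of continuous affine real functions on the tracial states, with the supremum norm. It is $\{0\}$ if $A$ has no traces. For self-adjoint $a\in A$, define $\hat a\in\Aff T(A)$ by $\hat a(\tau)=\tau(a)$. The pairing $\rho_A\colon K_0(A)\to\Aff T(A)$ is the homomorphism with $\rho_A[e]=\sum_i\widehat{e_{ii}}$ for each projection $e\in M_k(A)$. As a structure in the language $\Linv$, the invariant $KT_u(A)$ consists of:
\begin{itemize}
\item the groups $K_0(A)$ and $K_1(A)$ with the discrete metric, and the constant $[1_A]$;
\item the closed balls of integer radius in $\Aff T(A)$, with their metrics and inclusions, the $\mathbb Q$-linear operations, the constants $0$ and $1$, and predicates for the distance to the positive cone;
\item the maps $r_n\circ\rho_A$ from $K_0(A)$ to these balls.
\end{itemize}
The positive cone is the zero set of the distance predicates, and $\rho_A(g)=r_n(\rho_A(g))$ for large $n$. Thus isomorphism of these structures is the same as isomorphism of the invariants. Likewise, isomorphism of $C^*$-algebras as structures is $*$-isomorphism.

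The next proposition is a variant of the theorem of \cite{FTT} that the Elliott invariant is Borel computable; see \cite{Kan} for recent refinements concerning $K$-theory. We only need to evaluate atomic formulas, which allows a direct proof.

\begin{proposition}\label{prop:invariant}
The families $(C^*(\gamma))_{\gamma\in\Gamma}$ and $(KT_u(C^*(\gamma)))_{\gamma\in\Gamma}$ are Borel.
\end{proposition}

\begin{proof}
A \emph{field} will mean a Borel map $x\colon\Gamma\to M_k(\BH)$, for some $k$, with $x(\gamma)\in M_k(C^*(\gamma))$ for all $\gamma$. Matrices of polynomials give countably many fields whose values at each $\gamma$ are dense. Fields are closed under the $*$-algebra operations, direct sums, multiplication by Borel scalar functions, and definition by Borel cases. Self-adjoint fields are closed under continuous functional calculus, since a continuous function on $\mathbb R$ is a locally uniform limit of polynomial functions.

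\emph{The algebra.} Mark the points $r_n(p(\gamma))$ in the ball of radius $n$. Every term evaluated at marked points is a field. So every atomic formula evaluated at marked points is the norm of a field, and is Borel.

\emph{The $K$-groups.} Let $g\colon\mathbb R\to[0,1]$ be continuous, equal to $0$ below $1/3$ and to $1$ above $2/3$. Let $f(t)=\max(t,1/2)^{-1/2}$. For each square matrix $x$ of polynomials, form the fields
\[
g\big((x+x^*)/2\big)\qquad\text{and}\qquad x\,f(x^*x).
\]
Replace the first by $0$ wherever it is not a projection, and the second by $1$ wherever it is not unitary. Call the resulting countably many fields \emph{basic}. At each $\gamma$, their values are dense among the projections and among the unitaries of each $M_k(C^*(\gamma))$. Hence the classes $[e]-[e']$ and $[u]$, with $e,e',u$ basic, exhaust $K_0$ and $K_1$. We take them as the marked points.

Two projections in $M_k(C^*(\gamma))$ are homotopic exactly when they are joined by a finite chain of projections in which consecutive terms have distance less than $1$. By density, the intermediate terms can be taken basic. The same holds for unitaries. Homotopy of two given projection fields, or of two given unitary fields, is therefore a Borel condition on $\gamma$.

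Now $[e]=[e']$ in $K_0$ if and only if $e\oplus1_l\oplus0_m$ and $e'\oplus1_l\oplus0_{m'}$ are homotopic for some $l,m,m'$. Similarly, $[u]=[u']$ in $K_1$ if and only if $u\oplus1_m$ and $u'\oplus1_{m'}$ are homotopic for some $m,m'$. These are again Borel conditions. Taking direct sums, we see that each term of sort $K_0$ or $K_1$ at marked points has the form $[e]-[e']$ or $[u]$ for some fields $e,e',u$. Equality of two such terms is thus Borel. This covers all atomic formulas of these two sorts.

\emph{The traces.} For unital $A$, let $C\subseteq A$ be the real subspace of finite sums of elements $x^*x-xx^*$. We use the formula of Cuntz and Pedersen \cite{CP}:
\begin{equation}\label{eq:CP}
\|\hat a\|=\dist(a,C)\qquad(a=a^*\in A).
\end{equation}
We recall its proof. Traces vanish on $C$, which gives $\le$. Conversely, the Hahn--Banach theorem provides a self-adjoint functional $\phi$ of norm at most $1$ which vanishes on $C$ and satisfies $\phi(a)=\dist(a,C)$. By polarization, $\phi$ is tracial. The parts $\phi_\pm$ of its Jordan decomposition are unitarily invariant by uniqueness, so they are tracial too. Hence $\phi(a)\le(\|\phi_+\|+\|\phi_-\|)\|\hat a\|\le\|\hat a\|$.

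In \eqref{eq:CP} it suffices to use sums in which each $x$ is a polynomial in $\gamma$. Therefore $\|\hat a\|$ is Borel in $\gamma$ for every self-adjoint field $a$ with values in $\BH$.

The functions $\hat a$ include the constants, so they are dense in $\Aff T(A)$ by \cite[Corollary I.1.5]{Alf}. We may thus mark the points $r_n(\hat h)$, where $h$ is a self-adjoint polynomial. Every term of a ball sort, evaluated at marked points, has the form $\hat a$ for a self-adjoint field $a$. Indeed, this form is preserved by the linear operations and by $r_n$, which multiplies by a Borel scalar, and $\rho_A([e]-[e'])$ has this form by definition. Distances between such terms are consequently Borel. Finally, if $\|\hat a\|\le n$, then the distance from $\hat a$ to the positive cone equals
\[
\max\big(0,\ \|n\hat 1-\hat a\|-n\big),
\]
which is also Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:C}]
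Take $W$ and $\kappa$ from Proposition \ref{prop:param}, and put $A_w=C^*(\kappa(w))$. The two families of Proposition \ref{prop:invariant} remain Borel after composition with the Borel map $\kappa$.
\end{proof}

\subsection{Proof of the transfer theorem for classifiable algebras}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
Let $(A_w)_{w\in W}$ be as in Theorem \ref{main:C}. By Theorem \ref{thm:classification}, we have $A_v\cong A_w$ if and only if $KT_u(A_v)\cong KT_u(A_w)$. Theorem \ref{main:B}, applied with $M_w=A_w$ and $N_w=KT_u(A_w)$, gives $\theta$. Applied with the two families exchanged, it gives $\theta'$. Every classifiable algebra is isomorphic to some $A_w$, and the relations $\equiv_\alpha$ are invariant under isomorphism. The two implications therefore hold for all classifiable $A$ and $B$.
\end{proof}

The construction of $\theta'$ does not use classification. Running it over $\Gamma$ in place of $W$ shows that the second implication of Theorem \ref{main:A} holds, for a suitable $\theta'$, for all unital separable $C^*$-algebras.

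\subsection{A question}

Like the proof in \cite{PST}, the proof above gives no estimate for $\theta$. The AF case suggests the following.

\begin{question}
Is there a countable ordinal $\lambda$ such that Theorem \ref{main:A} holds with $\theta(\alpha)=\lambda\cdot(1+\alpha)$?
\end{question}

\end{document}
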